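# Heegaard Floer theory and Markov partitions: a short proof of the categorification of the zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfieri and Tsang showed that the sutured Floer homology of a blown-up pseudo-Anosov flow without perfect fits is computed by a complex generated by closed multi-orbits, and that it categorifies the zeta function of the flow. We give a short proof of both statements. We choose a Markov partition that codes the closed orbits of the blown-up flow bijectively, and split each flow box into a 1-handle and a 2-handle. The Euler characteristic and the reciprocal of the zeta function are then the same determinant. The categorification holds for every transitive flow, with no condition on the first Betti number.

## 1. Introduction

This paper is about counting closed orbits with Heegaard Floer homology. Throughout, $\phi$ is a pseudo-Anosov flow on a closed, connected, oriented 3-manifold $Y$, and $\mathcal C$ is a nonempty finite collection of primitive closed orbits that includes the singular ones. Blowing up $\mathcal C$ gives a flow $\phi^\sharp$ on the exterior $Y^\sharp$ of $\mathcal C$. It has one primitive closed orbit on $\partial Y^\sharp$ for each stable or unstable half-leaf of $\mathcal C$. With these orbits as sutures, $Y^\sharp$ is a balanced sutured manifold and has a sutured Floer homology $SFH(Y^\sharp)$.

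Write $H=H_1(Y^\sharp)$ and $G=H/\mathrm{Torsion}$. The *zeta function* of $\phi^\sharp$ is the product
$$\zeta_{\phi^\sharp}=\prod_\gamma(1-[\gamma])^{-1}$$
over its primitive closed orbits. Given a $\mathbb Z/2$-grading $\nu$ and an affine identification $\mathrm{Spin}^c(Y^\sharp)\cong H$, put
$$\chi_\nu=\sum_{h\in H}\big(\dim SFH_{\nu=0}(Y^\sharp,h)-\dim SFH_{\nu=1}(Y^\sharp,h)\big)\,h .$$

Suppose $\phi$ has no perfect fits relative to $\mathcal C$. Alfieri and Tsang proved that $SFH(Y^\sharp)$ is the homology of a complex whose generators correspond to closed multi-orbits [AT25, Theorem 1.1]. When $b_1(Y^\sharp)\ge2$, they also found a grading $\nu$ with $\chi_\nu=\zeta_{\phi^\sharp}^{-1}$ in $\mathbb Z[G]$ [AT25, Theorem 1.7]. We reprove these two theorems.

### 1.1. Zeta functions and Floer theory

The following work is closest to ours.

- Bowen and Lanford [BL70] expressed the zeta function of a directed graph as the reciprocal of a determinant.
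- Fried [Fri83] related signed counts of closed orbits to Reidemeister torsion. Sánchez-Morgado [SM96] and Jézéquel–Zung [JZ24] prove such identities by using one Markov partition to describe both the flow and the manifold.
- Parlak [Par23] identified the taut polynomial of a veering triangulation with an Alexander polynomial twisted by an orientation character.
- Friedl, Juhász and Rasmussen [FJR11] identified the usual Euler characteristic of $SFH$ with a torsion.

The proof in [AT25] starts from a veering branched surface. It shows that $\nu$ is a grading by an induction over domains, based on Lipshitz's index formula, and identifies $\chi_\nu$ with the anti-veering polynomial. Two factorization theorems, one of them from [LMT24], then lead through the taut polynomial to the veering polynomial. A comparison of three zeta functions finishes the argument.

We need neither the index formula nor these three polynomials. We do borrow two devices from [AT25]: reading Heegaard states as multi-loops in a graph (§§4.4–4.5 there), and cutting along unstable walls (§6.3 there, credited to Zung). The double use of a Markov partition and the orientation twist come from the work listed above. Our diagram also resembles the open book diagrams of [HKM09].

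### 1.2. Summary of the paper

We decompose $Y$ into Markov flow boxes whose walls lie in the leaves of $\mathcal C$, and which meet $\mathcal C$ only along their edges. We call such a decomposition *adapted*. Each quadrant along $\mathcal C$ contributes one loop to the transition graph, and there are as many quadrants as closed orbits on $\partial Y^\sharp$. So the usual overcounting of a Markov partition matches the blow-up exactly.

**Theorem 1.1.** *Suppose $\phi$ has no perfect fits relative to $\mathcal C$. For a suitable adapted decomposition, $Y^\sharp$ has an admissible Heegaard diagram whose states correspond bijectively to the sets of primitive closed orbits of $\phi^\sharp$ that together cross each box at most once. These multi-orbits therefore generate a chain complex with homology $SFH(Y^\sharp)$.*

The product $\zeta_{\phi^\sharp}$ diverges in $\mathbb Z[[G]]$ as soon as some nonempty multi-orbit is trivial in $G$. In [AT25, §6.3] it is summed by coding the orbits with a Markov partition and specializing the resulting polynomial. We do the same. Let $|\gamma|$ be the number of box crossings of $\gamma$, and set
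$$\zeta(z)=\prod_\gamma\big(1-z^{|\gamma|}[\gamma]\big)^{-1}\in\mathbb Z[H][[z]].$$

**Theorem 1.2.** *Suppose $\phi$ is transitive. Then adapted decompositions exist, and for each of them $\zeta(z)^{-1}$ is a polynomial in $z$. Let $\zeta_{\phi^\sharp}^{-1}$ denote its value at $z=1$. There are a $\mathbb Z/2$-grading $\nu$ on $SFH(Y^\sharp)$ and an identification $\mathrm{Spin}^c(Y^\sharp)\cong H$ such that*
$$\chi_\nu=\zeta_{\phi^\sharp}^{-1}\quad\text{in }\mathbb Z[H].$$
*Whenever the original product converges in $\mathbb Z[[G]]$, we have $\chi_\nu\cdot\zeta_{\phi^\sharp}=1$ there. In the complex of Theorem 1.1, $\nu$ is the number of orbits modulo 2.*

Flows with no perfect fits relative to $\mathcal C$ are transitive, and Proposition 5.2 shows that our summation agrees with that of [AT25]. So Theorem 1.2 contains [AT25, Theorem 1.7], and it needs no extra factors when $b_1=1$.

Our diagram depends on choices, whereas that of [AT25] is canonical. We do not reprove their separate results on absolute $\mathrm{spin}^c$-gradings and on the top and bottom generators.

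### 1.3. Outline of the paper

Section 2 constructs adapted decompositions and codes the closed orbits. Section 3 lists the facts we need from Floer theory. Section 4 builds the diagram and proves Theorem 1.1. Section 5 proves Theorem 1.2.

**Notational conventions.**

- A *loop* in a directed graph is a closed directed path up to cyclic rotation. An *embedded multi-loop* is a possibly empty set of loops that together visit each vertex at most once.
- $W^s$ and $W^u$ are the unions of the stable and unstable leaves of $\mathcal C$. Leaves carry their intrinsic topology.

## 2. Pseudo-Anosov flows and flow boxes

In this section we construct a graph whose loops are the closed orbits of $\phi^\sharp$.

### 2.1. Pseudo-Anosov flows

We use two standard facts; see [BM25] or [Iak25b, §2].

**(F1)** If $\phi$ is transitive, every stable or unstable leaf is dense.

**(F2)** Removing a closed orbit $\gamma$ from its stable leaf leaves finitely many *half-leaves*. Each is a cylinder $S^1\times\mathbb R$ on which the flow is translation, and whose end $+\infty$ wraps onto $\gamma$. Backward orbits in a half-leaf leave every compact subset of the leaf. The same holds for unstable leaves with time reversed.

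The *orbit space* is the plane of flow lines in the universal cover $\widetilde Y$, with its two induced foliations. The flow has *no perfect fits relative to $\mathcal C$* if every properly embedded, product-foliated rectangle with one corner removed contains a lift of an orbit of $\mathcal C$. This implies transitivity [Tsa24, Remark 2.11]. Its only other use will be in Section 4.4.

From now on $\phi$ is transitive.

### 2.2. Adapted decompositions

A *flow box* is the region swept out by a transverse rectangle, with stable and unstable sides, as it flows for a positive, continuously varying time. We give it coordinates $(s,u,t)\in[-1,1]^2\times[0,1]$. The $t$-segments are positively oriented orbit segments, the *stable slices* $\{u=\mathrm{const}\}$ lie in stable leaves, and the *unstable slices* $\{s=\mathrm{const}\}$ lie in unstable leaves.

The faces $u=\pm1$ and $s=\pm1$ are the *stable* and *unstable walls*. They meet along the four *vertical edges*. The interior, the *bottom* $t=0$ and the *top* $t=1$ must each be embedded, but a box may touch itself along its boundary.

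**Definition 2.1 (Adapted decompositions).** A *Markov decomposition* is a cover of $Y$ by flow boxes $F_1,\dots,F_n$ with disjoint interiors such that:

1. the bottoms tile a finite disjoint union of transverse rectangles, and the tops tile the same union;
2. if the top of $F_i$ and the bottom of $F_j$ share an interior point, then their intersection $Q_{ij}$ is a strip $\{a\le u\le b\}$ of the former and a strip $\{c\le s\le d\}$ of the latter.

It is *adapted* if the stable walls lie in $W^s$, the unstable walls lie in $W^u$, and $\mathcal C$ meets each box only in vertical edges.

The faces of the boxes meet in finitely many polygons, arcs and points. So we may triangulate $Y$ compatibly with the boxes and use regular neighbourhoods freely.

Recall that a *Markov partition* is a finite family of disjoint transverse rectangles, meeting every orbit in bounded time, with the following property. Each rectangle is divided by stable segments into finitely many strips, and the first return map takes the interior of each strip onto the interior of a strip that crosses some rectangle fully in the unstable direction. The regions swept out by these strips form a Markov decomposition. We use the following existence theorem, due to Ratner [Rat69] for transitive Anosov flows.

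**Theorem 2.2 (Iakovoglou [Iak25a]; see also [Iak25b, §2]).** *Suppose a finite set of closed orbits of a pseudo-Anosov flow contains the singular orbits, and the unions of its stable and of its unstable leaves are both dense. Then there is a Markov partition whose stable and unstable sides lie in these respective unions.*

**Lemma 2.3.** *For every finite set $X\subset W^s\cap W^u$ there is an adapted decomposition in which each point of $X$ lies on a vertical edge.*

*Proof.* Enlarge $X$ so that it meets every orbit of $\mathcal C$. By (F1) and Theorem 2.2 there is a Markov decomposition with stable walls in $W^s$ and unstable walls in $W^u$. Cut its boxes along every stable slice that meets the forward orbit of $X$, and along every unstable slice that meets the backward orbit of $X$. These half-orbits stay in compact parts of $W^s$ and $W^u$ respectively, so there are finitely many cuts.

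A stable cut of $F_i$ that meets $Q_{ij}$ continues as a cut or wall of $F_j$. An unstable cut of $F_j$ that meets $Q_{ij}$ continues as a cut or wall of $F_i$. Hence condition (2) persists. The new walls lie in $W^s$ and $W^u$, and $\mathcal C\cup X$ now meets the boxes only in vertical edges. ∎

### 2.3. Relation to closed orbits

Fix an adapted decomposition. Its *transition graph* $\mathcal G$ has a vertex $i$ at the centre of each box $F_i$, and an edge $i\to j$ through the interior of each $Q_{ij}$. It lies in $Y\setminus\mathcal C$, the interior of $Y^\sharp$.

**Proposition 2.4.** *There is a bijection between the primitive loops of $\mathcal G$ and the primitive closed orbits of $\phi^\sharp$ that preserves free homotopy classes in $Y^\sharp$.*

*Proof.* Let $\Omega$ be the set of pairs $(i,p)$, where $p$ is a periodic point of $\phi$ in the bottom of $F_i$. If $p\notin\mathcal C$, its orbit misses all walls by (F2). If $p\in\mathcal C$, it is a corner. In either case $p$ flows through $F_i$ to a point $p'$ that lies in exactly one strip $Q_{ij}$ of the top. The same holds in backward time, so $T(i,p)=(j,p')$ defines a permutation of $\Omega$ with finite cycles.

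The cycles of $T$ outside $\mathcal C$ are the primitive closed orbits in the interior of $Y^\sharp$. The local stable and unstable leaves divide a tubular neighbourhood of $\mathcal C$ into solid tori, which we call *quadrants*. Each quadrant is filled by exactly one cycle of corners. The quadrants also correspond to the annuli between consecutive sutures, and we match each annulus with the suture on its left.

Thus the cycles of $T$ correspond bijectively to all the primitive closed orbits of $\phi^\sharp$. After pushing boundary orbits into their quadrants, each orbit crosses the same boxes and strips as its itinerary in $\mathcal G$, so the two are homotopic.

It remains to show that each periodic bi-infinite path in $\mathcal G$ is the itinerary of exactly one element of $\Omega$. Take one period of the path, starting at $i$. By condition (2), the points of the bottom of $F_i$ that follow it form a strip $[-1,1]\times J$. They return by a homeomorphism
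$$f=f_1\times f_2\colon[-1,1]\times J\longrightarrow J'\times[-1,1].$$
The intermediate value theorem gives fixed points of $f_1$ and $f_2$, and hence of $f$. This proves existence.

If two elements of $\Omega$ have this itinerary, choose the period so that $f$ fixes both. Then $f_1$ or $f_2$ has two fixed points, so $f$ preserves a nondegenerate stable or unstable segment with periodic endpoints. This segment sweeps out a compact invariant subset of the leaf of a closed orbit, larger than the orbit itself. That contradicts (F2). ∎

We say that an orbit $\gamma$ *crosses* the boxes visited by its loop, and $|\gamma|$ is the length of that loop.

## 3. Sutured Floer homology

In this section we recall the facts we need from [Juh06]; for the signs, see also [FJR11, §2].

Suppose a balanced sutured manifold $M$ is built from a collar $R_-\times I$ by attaching $n$ 1-handles and then $n$ 2-handles, away from $R_-$. Let $\Sigma$ be the surface between the two stages, $\alpha_i$ the belt circles of the 1-handles, and $\beta_i$ the attaching circles of the 2-handles. Then $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ is a balanced Heegaard diagram for $M$. A *state* $\mathbf x$ is a choice of points $x_i\in\beta_i\cap\alpha_{\sigma(i)}$ for some permutation $\sigma$.

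**Gradings.** Each state has a $\mathrm{spin}^c$-structure $\mathfrak s(\mathbf x)$. We regard $\mathrm{Spin}^c(M)$ as an affine space over $H_1(M)$, with the sign convention of [AT25]. Then $\mathfrak s(\mathbf x)-\mathfrak s(\mathbf y)$ is the class of any cycle that runs from $\mathbf y$ to $\mathbf x$ along $\boldsymbol\beta$ and returns along $\boldsymbol\alpha$.

After orienting the curves, let $\operatorname{sign}(\mathbf x)$ be $\operatorname{sign}(\sigma)$ times the product of the intersection signs at the $x_i$. This is the mod 2 Maslov grading.

**Periodic domains.** A *periodic domain* $\mathcal P$ is a 2-chain on $\Sigma$ that vanishes near $\partial\Sigma$ and is bounded by a sum of whole $\alpha$- and $\beta$-curves. Capping these curves with discs gives a class $[\mathcal P]\in H_2(M)$.

View $M$ as $\Sigma\times I$ with 2-handles attached on both sides. A point $w\in\Sigma$ off the curves gives an arc $\lambda_w=\{w\}\times I$ from $R_-$ to $R_+$. This arc misses the caps, so the multiplicity of $\mathcal P$ at $w$ is
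$$n_w(\mathcal P)=[\mathcal P]\cdot[\lambda_w].\tag{3.1}$$
The diagram is *admissible* if no nonzero periodic domain has all its multiplicities nonnegative.

**The complex.** The states of an admissible diagram generate a complex over $\mathbb F_2$ with homology $SFH(M)$. The differential preserves $\mathfrak s$ and reverses the sign.

Every balanced diagram becomes admissible after an isotopy of its curves [Juh06, Proposition 3.15]. An isotopy creates and cancels states in pairs with equal $\mathfrak s$ and opposite signs. So the Euler characteristic of $SFH(M,\mathfrak s)$ is the signed count of states in the class $\mathfrak s$, whether or not the diagram is admissible.

## 4. From flow boxes to Heegaard diagram

In this section we turn an adapted decomposition into a handle decomposition of $Y^\sharp$.

### 4.1. Cutting along the unstable walls

Let $K^s$ and $K^u$ be the unions of the stable and of the unstable walls. A *staircase* in a half-leaf is a simple closed curve that goes once around the cylinder and consists of finitely many transverse arcs and orbit segments.

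**Lemma 4.1.** *The set $K^s$ is forward invariant, and it meets each stable half-leaf of $\mathcal C$ in the region between $\mathcal C$ and a staircase. The same holds for $K^u$ with time reversed.*

*Proof.* The top edge of a stable wall of $F_i$ is a side of some $Q_{ij}$, so it lies in a stable wall of $F_j$. Hence $K^s$ is forward invariant. It is therefore the forward orbit of finitely many transverse arcs, namely the bottom edges of the stable walls.

A box that meets $\mathcal C$ does so along a vertical edge, and near that edge it meets the local stable leaf in a wall. So $K^s$ is a compact neighbourhood of $\mathcal C$ in $W^s$. In a half-leaf it thus has the form $\{(\theta,r):r\ge g(\theta)\}$, where $g$ is the minimum of finitely many continuous functions on nondegenerate closed intervals covering $S^1$. The graph of $g$, with its jumps filled in, is the staircase. ∎

Let $M$ be $Y$ cut open along $K^u$. By Lemma 4.1, $K^u$ consists of $\mathcal C$ and one annulus for each unstable half-leaf. It collapses to $\mathcal C$, so $M\cong Y^\sharp$.

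The preimage of $\mathcal C$ consists of curves $\delta_1,\dots,\delta_m\subset\partial M$. There is one for each sector between consecutive unstable half-leaves, that is, one for each stable half-leaf. On each boundary torus these curves are parallel to the sutures and half as numerous. We may therefore take $R_-$ to be a thin neighbourhood of $\bigcup_k\delta_k$ in $\partial M$.

The boxes lift to $M$, where they are still glued along the strips $Q_{ij}$. Let $K\subset M$ be the union of the lifted stable walls.

**Lemma 4.2.**

1. *$K$ is a disjoint union of $m$ annuli, and $\delta_k$ is a boundary circle of the $k$-th.*
2. *The subsets $B_i=\{|u|<1,\ t<1\}$ of the boxes $F_i$ embed in $M$ and partition $M\setminus K$.*

*Proof.* (1) Cutting separates the half-leaves of $K^s$ along $\mathcal C$, which gives $m$ annuli by Lemma 4.1. It also slits these annuli along the finitely many orbit segments where they cross the interior of $K^u$. Each slit starts on the staircase, because $K^u$ is backward invariant. Each stops short of $\delta_k$, because orbits outside $\mathcal C$ eventually leave $K^u$. An annulus slit in this way is still an annulus.

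(2) Orbits never enter $K^u$ from outside, so the forward flow lifts to a semiflow on $M$. The set $K$ is the closure in $M$ of $K^s\setminus K^u$, so it is forward invariant.

Since the unstable walls have been cut, $B_i^\circ=B_i\cap\{t>0\}$ is open in $M$. The interiors of the boxes are embedded and disjoint, so $B_i^\circ$ is embedded and meets neither $K$ nor any other box. Every point of $B_i$ flows immediately into $B_i^\circ$. It follows that the $B_i$ are embedded, pairwise disjoint, and disjoint from $K$. They cover $M\setminus K$ because every top is covered by bottoms. ∎

### 4.2. The Heegaard diagram

Let $N$ be a thin regular neighbourhood of $K$ in $M$, and shrink $R_-$ so that it lies in $N$. By Lemma 4.2(1), $N$ is a union of solid tori with longitudes $\delta_k$. Thus $N$ is a collar $R_-\times I$.

By Lemma 4.2(2), $K$ meets $F_i$ exactly in the stable walls and in the segments of the top that separate the strips $Q_{ij}$. Removing $N$ therefore shaves a thin slab off each stable wall and cuts shallow grooves in the top. Divide what remains along $t=\frac12$ into a lower half $L_i$ and an upper half $U_i$.

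**Proposition 4.3.** *The manifold $M$ is obtained from $N$ by attaching the $L_i$ as 1-handles and then the $U_i$ as 2-handles.*

*Proof.* By Lemma 4.2(2), the $L_i$ are disjoint embedded balls. Each meets $N$ in the two discs that face its stable walls, so it is a 1-handle.

Each $U_i$ is also an embedded ball. Its bottom lies on $L_i$, its two stable sides and its grooves lie on $N$, and the rest of its top lies on the $L_j$ with $i\to j$. These pieces make up all of $\partial U_i$ except the two open discs in $s=\pm1$, so they form an annulus. By Lemma 4.2(2), no other point of $U_i$ lies in $N$ or in another handle. So $U_i$ is a 2-handle. ∎

We obtain a Heegaard diagram for $Y^\sharp$ with
$$\alpha_i=\partial\big(L_i\cap\{u=0\}\big),\qquad\beta_i=\partial\big(U_i\cap\{s=0\}\big).$$

### 4.3. Heegaard states

The curve $\beta_i$ runs once across the top of $L_i$, where it meets $\alpha_i$ at the centre $c_i$ of the box. For each edge $i\to j$ it runs once across the bottom of $L_j$, where it meets $\alpha_j$ at one point $p_{ij}\in Q_{ij}$. The rest of $\beta_i$ lies on $N$, so there are no other intersections.

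Let $\mathbf x_0=\{c_1,\dots,c_n\}$, and identify $\mathrm{Spin}^c(Y^\sharp)$ with $H$ by sending $\mathfrak s(\mathbf x_0)$ to $0$.

**Proposition 4.4.** *The states correspond bijectively to the embedded multi-loops of $\mathcal G$. If $\gamma_{\mathbf x}$ is the multi-orbit corresponding to a state $\mathbf x$, then $\mathfrak s(\mathbf x)=[\gamma_{\mathbf x}]$.*

*Proof.* Record the edges $i\to j$ with $p_{ij}\in\mathbf x$. Each of $\alpha_i$ and $\beta_i$ is used exactly once. So either $c_i\in\mathbf x$ and no recorded edge touches $i$, or exactly one recorded edge enters $i$ and exactly one leaves it. The recorded edges thus form an embedded multi-loop. Conversely, an embedded multi-loop is completed to a unique state by adding $c_i$ at each unvisited vertex.

For each recorded edge, go from $c_i$ to $p_{ij}$ along $\beta_i\subset F_i$, and then to $c_j$ along $\alpha_j\subset F_j$. This path is homotopic to the edge. The sum of these paths represents $\mathfrak s(\mathbf x)-\mathfrak s(\mathbf x_0)$, so Proposition 2.4 gives the formula. ∎

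### 4.4. Admissibility

This subsection is needed only for Theorem 1.1. We use the following part of the Agol–Guéritaud construction.

**Theorem 4.5 (Agol–Guéritaud; see [LMT23, §4] and [Tsa24, §3]).** *If $\phi$ has no perfect fits relative to $\mathcal C$, then $Y\setminus\mathcal C$ has a finite ideal triangulation with the following property. Each lift of an edge to $\widetilde Y$ joins two lifts of orbits of $\mathcal C$ that are opposite corners of a rectangle in the orbit space.*

*Proof of Theorem 1.1.* For $x\in W^s\cap W^u$, let $h_x\in H_1(Y,\mathcal C)$ be the class of a path that runs from $\mathcal C$ to $x$ in $W^s$ and returns to $\mathcal C$ in $W^u$. It is well defined because each leaf deformation retracts to its closed orbit.

Let $e$ be an edge of the triangulation, with a lift running from $p$ to $q$. One of the other two corners of its rectangle lies on the stable leaf of $p$ and the unstable leaf of $q$. For the remaining corner the roles of $p$ and $q$ are exchanged. Choose points $x,x'\in Y$ on the projections of these two orbits. As $\widetilde Y$ is simply connected,
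$$h_x=[e]=-h_{x'}.$$
Let $X$ consist of these two points for every edge. The edges of an ideal triangulation generate $H_1(Y,\mathcal C)$, so $\{h_x:x\in X\}$ is a generating set closed under negation.

Now build the diagram from a decomposition given by Lemma 2.3 for this $X$. Each $x\in X$ lies on a vertical edge, so it lifts to a point $w\in K\cap\partial M$ off the curves $\delta_k$. If $R_-$ is thin enough, $w$ is a point of $\Sigma$ that lies on $\partial N$ away from all the handles.

The arc $\lambda_w$ crosses the collar $N$ from $R_-$ to $w$. Since $H_1(N,R_-)=0$, it is homologous to a path in $K$ from some $\delta_k$ to $w$. Hence $[\lambda_w]=h_x$ under the isomorphisms
$$H_1(M,\partial M)\cong H_1(Y,K^u)\cong H_1(Y,\mathcal C).$$

Let $\mathcal P$ be a periodic domain with nonnegative multiplicities. By (3.1), $[\mathcal P]\cdot h_x\ge0$ for every $x\in X$. Therefore $[\mathcal P]$ pairs to zero with all of $H_1(M,\partial M)$, and (3.1) gives $\mathcal P=0$. So the diagram is admissible. Propositions 2.4 and 4.4 give the stated description of its states. ∎

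## 5. Categorification of the zeta function

In this section the adapted decomposition is again arbitrary.

### 5.1. Relating the Maslov grading and $\nu$

Let $\omega\colon H\to\{\pm1\}$ record whether the stable foliation is coorientable along a curve. Set $\omega_{ij}=1$ if the $u$-directions of $F_i$ and $F_j$ agree on $Q_{ij}$, and $\omega_{ij}=-1$ otherwise. The coordinate $u$ is transverse to the stable leaves, so the value of $\omega$ on a loop of $\mathcal G$ is the product of the $\omega_{ij}$ along it.

Orient $\beta_i$ so that $u$ increases at $c_i$. Orient $\alpha_j$ so that a curve crossing it in the direction of increasing $u$ meets it positively. Define $\nu$ by
$$(-1)^{\nu(\mathbf x)}=\operatorname{sign}(\mathbf x)\,\omega(\mathfrak s(\mathbf x)).$$
In each $\mathrm{spin}^c$-structure this is the mod 2 Maslov grading shifted by a constant. So it defines a grading on $SFH(Y^\sharp)$.

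**Lemma 5.1.** *Modulo 2, $\nu(\mathbf x)$ is the number of orbits in $\gamma_{\mathbf x}$.*

*Proof.* The intersection sign at $c_i$ is $+1$. Along the top of $F_i$ the curve $\beta_i$ runs with $u$ decreasing, so the sign at $p_{ij}$ is $-\omega_{ij}$. An orbit $\gamma$ of length $\ell$ in $\gamma_{\mathbf x}$ gives an $\ell$-cycle of the permutation $\sigma$. It therefore contributes
$$(-1)^{\ell-1}(-1)^\ell\,\omega([\gamma])=-\omega([\gamma])$$
to $\operatorname{sign}(\mathbf x)$. Multiply over the orbits and use $\mathfrak s(\mathbf x)=[\gamma_{\mathbf x}]$. ∎

### 5.2. The categorification argument

*Proof of Theorem 1.2.* Adapted decompositions exist by Lemma 2.3. Join each vertex of $\mathcal G$ to a base point in $Y^\sharp$. Let $P_{ij}\in\mathbb Z[H]$ be the class of the edge $i\to j$, closed up by these paths, and put $P_{ij}=0$ if there is no such edge. We expand $\det(I-zP)$ in two ways.

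The Leibniz formula expresses it as a sum over embedded multi-loops. A loop $\gamma$ of length $\ell$ has weight $(-1)^{\ell-1}(-z)^\ell[\gamma]=-z^\ell[\gamma]$. By Proposition 4.4, Lemma 5.1 and Section 3,
$$\det(I-P)=\sum_{\mathbf x}(-1)^{\nu(\mathbf x)}\,\mathfrak s(\mathbf x)=\chi_\nu.\tag{5.1}$$

On the other hand, the $k$-th power of a primitive loop of length $\ell$ appears $\ell$ times in $\operatorname{tr}P^{k\ell}$. As in [BL70], and using Proposition 2.4, we compute in $\mathbb Q[H][[z]]$ that
$$-\log\det(I-zP)=\sum_{r\ge1}\frac{z^r}{r}\operatorname{tr}P^r=\sum_\gamma\sum_{k\ge1}\frac{(z^{|\gamma|}[\gamma])^k}{k}=\log\zeta(z).$$
So $\zeta(z)^{-1}$ is the polynomial $\det(I-zP)$, and by (5.1) its value at $z=1$ is $\chi_\nu$.

Finally, suppose the original product converges in $\mathbb Z[[G]]$. All its terms are positive, so each $g\in G$ is the class of only finitely many multi-orbits, repetitions allowed. The coefficient of $g$ in $\zeta(z)$ is then a polynomial in $z$. We may therefore set $z=1$ in $\det(I-zP)\,\zeta(z)=1$, which gives $\chi_\nu\cdot\zeta_{\phi^\sharp}=1$. ∎

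### 5.3. Other flow box decompositions

Both theorems are now proved. We finish by checking that our summation of a divergent product agrees with the one in [AT25, §6.3].

That paper uses a Markov decomposition whose unstable walls form a neighbourhood of $\mathcal C$ in $W^u$, but whose stable walls need not lie in $W^s$. (It also permits degenerate boxes. These carry only finitely many primitive loops [AgT24], whose factors cancel against correction terms, so we discard them.)

Let $P'$ be the matrix of such a decomposition. Cut along its unstable walls to obtain $M\cong Y^\sharp$ as before, and let $K'\subset M$ be the union of the stable walls. Let $a_1,\dots,a_r$ be the primitive closed orbits of the semiflow in $K'$. Correcting for the miscounted orbits, formulas (6.3) and (6.4) of [AT25] sum the product by the rule
$$\zeta_{\phi^\sharp}^{-1}\prod_j\big(1-\omega(a_j)[a_j]\big)=\det(I-P')\prod_k\big(1-[\delta_k]\big).\tag{5.2}$$

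**Proposition 5.2.** *The element $\zeta_{\phi^\sharp}^{-1}$ of Theorem 1.2 satisfies (5.2) in $\mathbb Z[G]$, up to a unit.*

The unit can be absorbed by shifting $\nu$ and the identification of $\mathrm{spin}^c$-structures.

*Proof.* Each stable wall flows into a stable wall, and hence eventually into a periodic cycle of walls. The return map of such a cycle is a monotone self-map of an interval. It has only one periodic point, by the last paragraph of the proof of Proposition 2.4, so its iterates converge uniformly to that point. Thus the semiflow pushes $K'$ into any given neighbourhood of $\bigcup_ja_j$, and the inclusion $\bigcup_ja_j\subset K'$ is a homotopy equivalence.

Take coefficients in the fraction field of $\mathbb Z[G]$, twisted by $h\mapsto\omega(h)[h]$. The proofs of Lemma 4.2(2) and Proposition 4.3 build $M$ from a regular neighbourhood of $K'$ with one 1-handle and one 2-handle per box. The twist cancels the signs $\omega_{ij}$ found in Lemma 5.1, so the chain complex of $(M,K')$ is the single map $I-P'$.

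Let $\tau$ be the Reidemeister torsion of $Y^\sharp$ with these coefficients, taken to be $0$ if the homology is nonzero. An acyclic circle $a$ has torsion $(1-\omega(a)[a])^{-1}$, and torsion is multiplicative for pairs [Tur01]. So if all the $a_j$ are acyclic, then up to a unit
$$\det(I-P')=\tau\prod_j\big(1-\omega(a_j)[a_j]\big).\tag{5.3}$$
If some factor on the right vanishes, then the twisted group $H_0(K')$ is nonzero, while $H_0(M)=0$ because $b_1(M)\ge1$. Hence $H_1(M,K')\ne0$, and both sides of (5.3) vanish.

Formula (5.3) applies in particular to an adapted decomposition. There the $a_j$ are the $\delta_k$, and $\omega(\delta_k)=1$ because a half-leaf is an annulus in an oriented 3-manifold. So $\det(I-P)=\tau\prod_k(1-[\delta_k])$ up to a unit. Combining this with (5.3) gives (5.2). ∎
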